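\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\oplex}{\mathrm{oplex}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[A short proof for general intersections]
{A short proof of the Caviglia--Murai bound\\ for general intersections of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ and $J$ be homogeneous ideals of a polynomial ring of characteristic zero, and suppose that the lexicographic generic initial ideal of $J$ is a lex ideal. Caviglia and Murai found the sharp upper bound for the Hilbert function of $I\cap g(J)$ with $g$ general, thereby extending Green's hyperplane section theorem. We derive their bound from the strong stability of generic initial ideals, using only ranks of matrices and one short induction on sets of monomials.
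\end{abstract}

\maketitle

\section{Introduction}

Lex ideals are extremal in many problems about Hilbert functions. Green's hyperplane section theorem says that they have the largest intersection with the ideal of a general hyperplane. Caviglia and Murai \cite{CM} showed that the hyperplane may be replaced by a general translate of any ideal in a much larger class. The purpose of this note is to give a short and elementary proof of their theorem.

We work in $S=K[x_1,\dots,x_n]$, where $K$ is an infinite field and each variable has degree one, and we write $H(I,d)=\dim_K I_d$ for a homogeneous ideal $I$. Denote by $>_\lex$ and $>_\oplex$ the lexicographic orders with $x_1>\dots>x_n$ and with $x_n>\dots>x_1$, respectively. Let $\M_{n,d}$ be the set of monomials of degree $d$ in $x_1,\dots,x_n$. A subset $A\subset\M_{n,d}$ is \textit{lex} (respectively, \textit{opposite lex}) if it consists of the $\#A$ largest elements for $>_\lex$ (respectively, $>_\oplex$). It is \textit{strongly stable} if $ux_j\in A$ and $i<j$ imply $ux_i\in A$. The same terms apply to monomial ideals, degree by degree. By Macaulay's theorem \cite{Ma}, exactly one lex ideal $I^\lex$ and one opposite lex ideal $I^\oplex$ share the Hilbert function of $I$. A statement holds for a \textit{general} element if it holds on a non-empty Zariski open set.

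The following is due to Green \cite{Gr} for $a=1$, and to Herzog and Popescu \cite{HP} and Gasharov \cite{Ga} for arbitrary $a$.

\begin{theorem}[Green, Herzog--Popescu, Gasharov]\label{green}
If $I\subset S$ is a homogeneous ideal and $f$ is a general form of degree $a$, then
\[
H(I\cap(f),d)\le H(I^\lex\cap(x_n^a),d)\quad\text{for all } d\ge0.
\]
\end{theorem}

The extension found by Caviglia and Murai is phrased in terms of generic initial ideals. We recall the standard fact about them (\cite{Gal}; see \cite[Theorems 15.18, 15.20 and 15.23]{Ei}).

\begin{theorem}[Galligo]\label{galligo}
Let $I\subset S$ be a homogeneous ideal. There is a monomial ideal $\Gin_\lex(I)$ that equals $\init_\lex(g(I))$ for a general $g\in\GL_n(K)$. If $\mathrm{char}(K)=0$, it is strongly stable.
\end{theorem}

Here is the main theorem of \cite{CM}, which we prove in Section 3.

\begin{theorem}[{Caviglia--Murai \cite[Theorem 1.3]{CM}}]\label{main}
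Assume that $K$ has characteristic zero. If $I,J\subset S$ are homogeneous ideals and $\Gin_\lex(J)$ is a lex ideal, then a general $g\in\GL_n(K)$ satisfies
\[
H(I\cap g(J),d)\le H(I^\lex\cap J^\oplex,d)\quad\text{for all } d\ge0.
\]
\end{theorem}

The proof in \cite{CM} has two parts. The first passes to generic initial ideals. It runs Buchberger's algorithm over a function field, and studies the Tor modules of a flat family by the structure theorem for modules over $K[T]$. The second part rests on a lemma of Murai comparing strongly stable sets with lex sets, quoted without proof as \cite[Lemma 3.1]{CM}. That lemma supplies the extremality of lex ideals, and it contains the strongly stable case of Theorem \ref{green}.

We keep the division into two parts. In Section 2 the first is done by looking at ranks of matrices, with no homological algebra. The main point of this note is the proof of the second, Proposition \ref{compare}. Once the inequality is stated for all opposite lex sets, its induction hypothesis provides the instances of Green's theorem that the induction step requires. As a result we need neither Murai's lemma, nor Theorem \ref{green}, nor binomial expansions. Beyond Hilbert's basis theorem and linear algebra, the only input is Theorem \ref{galligo}. Macaulay's theorem serves only to call $I^\lex$ and $J^\oplex$ ideals.

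Several ingredients are classical. Replacing the pieces of a set of monomials by lex sets is the compression method of Macaulay \cite{Ma} and of Clements and Lindstr\"om \cite{CL}; see \cite{CK} for related restriction theorems. The argument closest to ours that we know is the proof of Bayer's comparison theorem in \cite[\S6.3]{HH} (see also \cite{Bi}). It treats the case of Proposition \ref{compare} in which the opposite lex ideal is generated by variables, by compressing along all powers of $x_n$ and showing that the result is again strongly stable. We cut into only two pieces, and do not need the compressed set to be strongly stable. The induction on both $n$ and $d$, and the comparison of two variables in \eqref{chain} below, are monomial counterparts of Green's argument with two general hyperplanes \cite{Gr}.

\section{Ranks and general change of coordinates}

In this section $I$ and $J$ are arbitrary homogeneous ideals of $S$. For every $g\in\GL_n(K)$ we have
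\begin{equation}\label{sum}
H(I\cap g(J),d)=H(I,d)+H(J,d)-H(I+g(J),d),
\end{equation}
so a small intersection is the same as a large sum.

The first lemma says that one open set of changes of coordinates is optimal in all degrees at once (compare \cite[Lemmas 2.1 and 2.3]{CM}). The argument is the usual one for the existence of generic initial ideals \cite[\S15.9]{Ei}.

\begin{lemma}\label{general}
There is a non-empty Zariski open set $U\subset\GL_n(K)$ such that $H(I\cap g(J),d)\le H(I\cap h(J),d)$ for all $g\in U$, $h\in\GL_n(K)$ and $d\ge0$.
\end{lemma}

\begin{proof}
The space $(I+g(J))_d$ is the row space of a matrix whose entries are polynomials in the entries of $g$, and whose columns are indexed by $\M_{n,d}$ in decreasing lex order. Let $U_d$ be the non-empty open set on which, for every $k$, the first $k$ columns have their largest possible rank. On $U_d$ the number $H(I+g(J),d)$ takes its maximum. Moreover the pivot columns are constant on $U_d$, and hence so is $N_d=\init_\lex(I+g(J))_d$.

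Since $U_d\cap U_{d+1}\neq\emptyset$, we have $S_1N_d\subset N_{d+1}$. Thus $N=\bigoplus_d N_d$ is an ideal, generated in degrees at most $e$, say. For $g\in U=U_0\cap\dots\cap U_e$ we get $N\subset\init_\lex(I+g(J))$. Therefore $H(I+g(J),d)\ge\dim_K N_d=\max_h H(I+h(J),d)$ for all $d$, and \eqref{sum} gives the lemma.
\end{proof}

It now suffices to find one good change of coordinates in each degree. As in \cite{CM}, we obtain it by rescaling the variables.

\begin{lemma}\label{diagonal}
For each $d\ge 0$ there is $h\in\GL_n(K)$ with
\[
H(I\cap h(J),d)\le H(\init_\lex(I)\cap\init_\oplex(J),d).
\]
\end{lemma}

\begin{proof}
Let $B$ and $Q$ be the sets of monomials of degree $d$ in $\init_\lex(I)$ and $\init_\oplex(J)$. For $u\in B\setminus Q$ choose $f_u\in I_d$ with $\init_\lex(f_u)=u$, and for $q\in Q$ choose $p_q=q+\sum_{v<_\oplex q}c_{qv}v\in J_d$.

Put $\omega(x_1^{a_1}\cdots x_n^{a_n})=\sum_i a_i(d+1)^{i-1}$. Comparing digits in base $d+1$ shows that $\omega$ is strictly increasing on $\M_{n,d}$ for the order $>_\oplex$. For $t\in K\setminus\{0\}$ define $h_t(x_i)=t^{-\omega(x_i)}x_i$. Then $h_t(J)$ contains
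\[
p_q(t):=t^{\omega(q)}h_t(p_q)=q+\sum_{v<_\oplex q}c_{qv}\,t^{\omega(q)-\omega(v)}v .
\]
The right-hand side is a polynomial in $t$ whose value at $t=0$ is $q$. At $t=0$ the $\#(B\cup Q)$ forms $f_u$ and $p_q(t)$ have distinct lex initial monomials, so they are linearly independent. Hence some maximal minor of their coefficient matrix is a non-zero polynomial in $t$, and they are also independent for some $t\ne0$. For this $t$ we have $H(I+h_t(J),d)\ge\#(B\cup Q)$, so \eqref{sum} gives $H(I\cap h_t(J),d)\le\#(B\cap Q)$.
\end{proof}

\section{Strongly stable sets and general intersections}

We now compare strongly stable sets with lex sets, and then deduce Theorem \ref{main}. For $n\ge2$ and $d\ge1$, every $A\subset\M_{n,d}$ splits uniquely as
\[
A=A_0\sqcup x_nA_1,\qquad A_0\subset\M_{n-1,d},\quad A_1\subset\M_{n,d-1}.
\]
The following facts are immediate from the definitions.
\begin{itemize}
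\item[(a)] If $A$ is strongly stable, lex or opposite lex, then so are $A_0$ in $\M_{n-1,d}$ and $A_1$ in $\M_{n,d-1}$.
\item[(b)] Of two lex subsets of $\M_{n,d}$, one contains the other.
\item[(c)] Write monomials as words $x_{i_1}\cdots x_{i_d}$ with $i_1\le\dots\le i_d$. Then $u>_\lex v$ means that $u$ comes before $v$ in the dictionary. Hence erasing the last letter preserves $\ge_\lex$.
\end{itemize}

The next statement is \cite[Lemma 3.2]{CM}, where it is deduced from Murai's lemma. We prove it directly.

\begin{proposition}\label{compare}
Let $B,L,Q\subset\M_{n,d}$, where $B$ is strongly stable, $L$ is lex with $\#L=\#B$, and $Q$ is opposite lex. Then $\#(B\cap Q)\le\#(L\cap Q)$.
\end{proposition}

\begin{proof}
We use induction on $n+d$. If $n=1$ or $d=0$, there is only one monomial, and $B=L$. Otherwise let $C_0\subset\M_{n-1,d}$ and $C_1\subset\M_{n,d-1}$ be the lex sets of sizes $\#B_0$ and $\#B_1$, and put $C=C_0\sqcup x_nC_1$. By (a) and induction, $\#(B_i\cap Q_i)\le\#(C_i\cap Q_i)$ for $i=0,1$. Thus $\#(B\cap Q)\le\#(C\cap Q)$, and it remains to compare $C$ with $L$.

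\smallskip
\textit{Step 1. If $w\in\M_{n-1,d-1}$ and $wx_n\in C$, then $wx_{n-1}\in C$.}

For $A\subset \M_{n,d}$ write $A[i]=\{w\in\M_{n-1,d-1}:wx_i\in A\}$. The multiples of the last variable always form an opposite lex set. So, by induction, $C_1$ contains at least as many multiples of $x_n$ as $B_1$ does, and $C_0$ contains at least as many multiples of $x_{n-1}$ as $B_0$ does. Now $\#A[n]$ counts the non-multiples of $x_n$ in $A_1$, while $\#A[n-1]$ counts the multiples of $x_{n-1}$ in $A_0$. This gives the outer inequalities in
\begin{equation}\label{chain}
\#C[n]\le\#B[n]\le\#B[n-1]\le\#C[n-1],
\end{equation}
and the middle one holds because $B$ is strongly stable. Both $C[n]$ and $C[n-1]$ are lex in $\M_{n-1,d-1}$, as $C_1$ and $C_0$ are lex. Hence $C[n]\subset C[n-1]$ by (b).

\smallskip
\textit{Step 2. We have $C_1\subset L_1$ and $L_0\subset C_0$.}

Since $\#C=\#L$, it follows from (b) that the two inclusions hold or fail together. Suppose that they fail, and pick $v\in C_1\setminus L_1$ and $u\in L_0\setminus C_0$. The lex set $L$ contains $u$ but not $vx_n$, so $u>_\lex vx_n$. Write $u=wx_k$, where $x_k$ is the last letter of $u$. Then $k\le n-1$ and $w\in\M_{n-1,d-1}$. By (c) we have $w\ge_\lex v$, so $w\in C_1$. Step 1 now gives $wx_{n-1}\in C_0$. As $u\ge_\lex wx_{n-1}$, we get $u\in C_0$, a contradiction.

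\smallskip
By Step 2, $x_n$ divides every element of $L\setminus C$ and no element of $C\setminus L$. Hence the opposite lex set $Q$ either misses $C\setminus L$ or contains $L\setminus C$. These two sets have the same size, so in both cases $\#(C\cap Q)\le\#(L\cap Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{galligo} there is $\alpha\in\GL_n(K)$ such that $\init_\lex(\alpha(I))$ is strongly stable. By hypothesis, some translate of $J$ has lex initial ideal $J^\lex$. Reversing the variables, we obtain $\beta\in\GL_n(K)$ with $\init_\oplex(\beta(J))=J^\oplex$.

Let $g$ belong to the open set $U$ of Lemma \ref{general}, and let $d\ge0$. Take $h$ as in Lemma \ref{diagonal} for the ideals $\alpha(I)$ and $\beta(J)$. Then
\begin{align*}
H(I\cap g(J),d)
&\le H(I\cap\alpha^{-1}h\beta(J),d) &&\text{by Lemma \ref{general}}\\
&= H(\alpha(I)\cap h\beta(J),d)\\
&\le H(\init_\lex(\alpha(I))\cap J^\oplex,d) &&\text{by Lemma \ref{diagonal}}\\
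&\le H(I^\lex\cap J^\oplex,d) &&\text{by Proposition \ref{compare}.}
\end{align*}
Since $U$ does not depend on $d$, the theorem follows.
\end{proof}

\begin{remark}
The characteristic of $K$ enters only in the choice of $\alpha$, and the hypothesis on $J$ only in the choice of $\beta$. The closing remarks of \cite{CM} show that neither assumption can be dropped, and that equality holds when $I$ is lex and $J$ is opposite lex.
\end{remark}

\begin{remark}
Murai's lemma follows in turn from Proposition \ref{compare}. List $B$ and $L$ in decreasing reverse lexicographic order as $b_1,\dots,b_s$ and $l_1,\dots,l_s$. On $\M_{n,d}$ this order $>_\rev$ is the reverse of $>_\oplex$, so $Q=\{v\in\M_{n,d}:v\le_\rev b_i\}$ is opposite lex. It contains $s-i+1$ elements of $B$, hence at least that many elements of $L$. Therefore $l_i\le_\rev b_i$ for every $i$, which is the assertion of \cite[Lemma 3.1]{CM}.
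\end{remark}

\begin{thebibliography}{Gal}

\bibitem[Bi]{Bi}
A. M. Bigatti, Upper bounds for the Betti numbers of a given Hilbert function, \textit{Comm. Algebra} \textbf{21} (1993), 2317--2334.

\bibitem[CK]{CK}
G. Caviglia and M. Kummini, Poset embeddings of Hilbert functions, \textit{Math. Z.} \textbf{274} (2013), 805--819.

\bibitem[CM]{CM}
G. Caviglia and S. Murai, On Hilbert functions of general intersections of ideals, \textit{Nagoya Math. J.} \textbf{222} (2016), 61--73. Statement numbers refer to arXiv:1303.6030.

\bibitem[CL]{CL}
G. F. Clements and B. Lindstr\"om, A generalization of a combinatorial theorem of Macaulay, \textit{J. Combin. Theory} \textbf{7} (1969), 230--238.

\bibitem[Ei]{Ei}
D. Eisenbud, \textit{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Gal]{Gal}
A. Galligo, \`A propos du th\'eor\`eme de pr\'eparation de Weierstrass, in: \textit{Fonctions de plusieurs variables complexes}, Lecture Notes in Math. 409, Springer, 1974, 543--579.

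\bibitem[Ga]{Ga}
V. Gasharov, Hilbert functions and homogeneous generic forms II, \textit{Compositio Math.} \textbf{116} (1999), 167--172.

\bibitem[Gr]{Gr}
M. Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, in: \textit{Algebraic Curves and Projective Geometry (Trento, 1988)}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem[HH]{HH}
J. Herzog and T. Hibi, \textit{Monomial Ideals}, Grad. Texts in Math. 260, Springer, 2011.

\bibitem[HP]{HP}
J. Herzog and D. Popescu, Hilbert functions and generic forms, \textit{Compositio Math.} \textbf{113} (1998), 1--22.

\bibitem[Ma]{Ma}
F. S. Macaulay, Some properties of enumeration in the theory of modular systems, \textit{Proc. London Math. Soc.} (2) \textbf{26} (1927), 531--555.

\end{thebibliography}

\end{document}
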